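\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}

\title[Radiation Hydrodynamics with Temperature-Dependent Viscosity]
{Global Regularity and Exponential Stability for a Radiation Hydrodynamics Model with Temperature-Dependent Viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study a viscous, heat-conducting, radiating gas in a one-dimensional periodic box, with viscosity $\mu=\mu_1+\mu_2\theta^\alpha$ and thermal conductivity $\kappa=\kappa_1+\kappa_2v\theta^\beta$. Zhang and Zhao constructed global large solutions, with time-dependent bounds, for constant viscosity and $\beta>13$. We prove that for every $\beta\ge0$ and $0\le\alpha<\beta+2$, all $H^2$ data with positive specific volume and temperature generate a unique global solution, which is bounded uniformly in time and converges exponentially to equilibrium. No parameter is restricted in terms of the data. The result includes the compressible Navier--Stokes equations without radiation. The main ingredient is an $L^\infty_xL^1_t$ estimate of the stress, which replaces the representation formula for the specific volume. It follows from two inequalities for one-dimensional diffusion equations whose constants do not depend on the diffusion coefficient.
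\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main result}

A hot gas exchanges energy with the radiation that it emits and absorbs. A standard model of this exchange adds to the energy balance a radiative heat flux governed by an elliptic equation, cf.\ \cite{LCG}. For a viscous and heat-conducting ideal polytropic gas in the periodic box $\T=\R/\mathbb Z$, the model reads in Lagrangian coordinates
\begin{equation}\label{sys}
\begin{aligned}
v_t-u_x&=0,\\
u_t+p_x&=\Big(\frac{\mu u_x}{v}\Big)_x,\\
\Big(c_v\theta+\frac{u^2}2\Big)_t+(pu)_x+q_x&=\Big(\frac{\mu uu_x}{v}+\frac{\kappa\theta_x}{v}\Big)_x,\\
-\Big(\frac{q_x}{v}\Big)_x+avq+b(\theta^4)_x&=0.
\end{aligned}
\end{equation}
Here $v,u,\theta,q$ are the specific volume, the velocity, the absolute temperature and the radiative heat flux, $p=R\theta/v$ is the pressure, and $R,c_v,a>0$ and $b\ge0$ are constants. If $b=0$, then $q=0$ and \eqref{sys} is the compressible Navier--Stokes system. We prescribe
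\begin{equation}\label{data}
(v,u,\theta)|_{t=0}=(v_0,u_0,\theta_0)\in H^2(\T),\qquad \inf v_0>0,\quad\inf\theta_0>0.
\end{equation}
A solution on $[0,T]$ is one with $v,u,\theta\in C([0,T];H^2)$, $u,\theta\in L^2(0,T;H^3)$ and $v,\theta>0$. The flux $q$ is determined at each time by the last equation.

J.-H. Zhang and H.-J. Zhao \cite{ZZ} proved that this problem has a global solution if $\mu$ is constant and $\kappa=\kappa_1+\kappa_2v\theta^\beta$ with $\beta>13$. Their bounds depend on time, and they asked for the large-time behavior. They also noted that the viscosity of a hot gas may depend on the temperature, and set this case aside because of its difficulty. Large solutions in unbounded domains were later constructed by Wei, Zhang and Zhu \cite{WZZ}, to our knowledge again for constant viscosity.

The difficulty is already present for $b=0$. If $\mu$ does not depend on $\theta$, the large data theory is well developed, see \cite{Kanel,KS,Kawohl,JK,PZ,HS}. If it does, the results on global strong solutions known to us contain a parameter that is chosen after the data. The adiabatic exponent is close to $1$ in \cite{LYZZ}. The viscosity is proportional to $\theta^\alpha$ with $\alpha$ close to $0$ in \cite{WZ,SZZ,WangZhang}. The boundary temperature is large in \cite{LLS}. It is natural to ask whether a \emph{fixed} temperature-dependent viscosity admits global solutions for \emph{all} data. Our main result gives a positive answer.

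\begin{theorem}\label{main}
Let $b\ge0$ and
\begin{equation}\label{model}
\mu=\mu_1+\mu_2\theta^\alpha,\qquad \kappa=\kappa_1+\kappa_2v\theta^\beta,\qquad \beta\ge0,\quad 0\le\alpha<\beta+2,
\end{equation}
with positive constants $\mu_i,\kappa_i$. Then \eqref{sys}, \eqref{data} has a unique global solution, and
\begin{equation}\label{unif}
C^{-1}\le v(t,x),\ \theta(t,x)\le C,\qquad \|(v,u,\theta,q)(t)\|_{H^2}\le C
\end{equation}
for all $t\ge0$ and $x\in\T$. Moreover,
\begin{equation}\label{decay}
\|(v-v_*,u-u_*,\theta-\theta_*,q)(t)\|_{H^1}\le Ce^{-t/C},
\end{equation}
where $v_*=\int_\T v_0$, $u_*=\int_\T u_0$ and $c_v\theta_*=\int_\T(c_v\theta_0+\frac12(u_0-u_*)^2)$. The constant $C$ depends only on the coefficients, $\|(v_0,u_0,\theta_0)\|_{H^2}$, $\inf v_0$ and $\inf\theta_0$.
\end{theorem}

The proof uses only the following properties of the coefficients, in which $\alpha,\beta\ge0$, $C_0\ge1$ and $0<\delta_0\le1$ are constants.
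\begin{itemize}
\item[(H1)] $\mu=\mu(\theta)$ is smooth on $(0,\infty)$, $C_0^{-1}(1+\theta)^\alpha\le\mu\le C_0(1+\theta)^\alpha$, and $g(\theta):=R\theta/\mu(\theta)$ satisfies $|g'|\le C_0$ and $|g''|\le C_0\theta^{-1-\delta_0}$.
\item[(H2)] $\kappa=\lambda_1(\theta)+v\lambda_2(\theta)$, where $\lambda_1>0$ and $\lambda_2\ge0$ are smooth on $(0,\infty)$. For $\theta\ge1$ we have $\lambda_1\ge C_0^{-1}$ and $C_0^{-1}\theta^\beta\le\lambda_1+\lambda_2\le C_0\theta^\beta$.
\end{itemize}

\begin{theorem}\label{general}
Assume {\rm(H1)}, {\rm(H2)}, $b\ge0$ and $\alpha<\beta+2$. Then \eqref{sys}, \eqref{data} has a unique global solution. If in addition
\begin{equation}\label{extra}
\alpha<\beta+1,\qquad\text{or}\qquad \lambda_2(\theta)\ge C_0^{-1}\theta^\beta\ \text{ for }\theta\ge1,
\end{equation}
then \eqref{unif} and \eqref{decay} hold.
\end{theorem}

For \eqref{model} we have $g''=0$ if $\alpha=0$, and $|g''|\le C/(\theta\mu)$ otherwise, so that $\delta_0=\min\{\alpha,1\}$ is admissible. The second alternative in \eqref{extra} holds. Thus Theorem \ref{main} is a special case of Theorem \ref{general}.

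\begin{remark}
We comment on the scope of these results.
\begin{itemize}
\item For $\alpha=0$, Theorem \ref{main} extends \cite{ZZ} from $\beta>13$ to all $\beta\ge0$ and determines the large-time behavior. The main novelty is the case $\alpha>0$, for $b=0$ as well as for $b>0$.
\item All conclusions hold for $\mu=\mu_1+\mu_2\theta^\alpha$ and $\kappa=\kappa_1+\kappa_2\theta^\alpha$ with any $\alpha\ge0$, even if $\kappa_1=0$. At high temperature this is the behavior given by the Chapman--Enskog expansion.
\item We do not settle the case $\mu=\mu_2\theta^\alpha$, where the viscosity vanishes at $\theta=0$, and we do not treat unbounded domains. Hence our results do not contain those of \cite{WZ,SZZ,WangZhang,WZZ}. For $\mu=\mu_2\theta^\alpha$ with $\alpha<\beta+2$, Theorem \ref{general} does show that a solution can break down only if $\inf\theta$ approaches zero: otherwise one may modify $\mu$ near $\theta=0$ so that (H1) holds.
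\item The two-sided bounds on $v$ and the lower bound on $\theta$ in Lemma \ref{bounds} hold for all $\alpha,\beta\ge0$. The condition $\alpha<\beta+2$ enters the existence proof only through the upper bound on $\theta$. We do not know whether it is necessary.
\end{itemize}
\end{remark}

We now describe the difficulties and the ideas of the proof. Set
\[
\nu=\frac\mu v,\qquad k=\frac\kappa v,\qquad \sigma=\nu u_x-p=\nu(u_x-g),\qquad h=k\theta_x,\qquad f=\sigma u_x .
\]
The first three equations of \eqref{sys} become
\begin{equation}\label{short}
v_t=\frac\sigma\mu\,v+g,\qquad u_t=\sigma_x,\qquad c_v\theta_t=h_x+f-q_x.
\end{equation}

The first difficulty is that the entropy identity used in \cite{ZZ} contains a cubic term of no definite sign. The Green function of the radiation equation, which was computed in \cite{ZZ}, is positive and symmetric. Symmetrization then shows that radiation produces entropy. We claim no priority for this physically expected fact.

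The second and main difficulty is to bound $v$. The method of Kazhikhov and Shelukhin \cite{KS} uses $u_t=\sigma_x$ to control $\int\sigma\,dt$. If $\mu$ depends on $\theta$, this does not control $\int\sigma/\mu\,dt$. We prove instead that
\begin{equation}\label{key}
\sup_{x\in\T}\int_t^{t+1}|\sigma(s,x)|\,ds\le C .
\end{equation}
The starting point is that $\sigma=\nu W_x$ is the diffusive flux of $W=u-\int^xg(\theta)$. The functional $\iint|W(x)-W(x')|\,dxdx'$ dissipates the $L^1$ norm of this flux, whatever $\nu$ is. It is the area functional of Bianchini and Bressan \cite{BB} for the graph of a primitive of $W$, and we use it on intervals of all sizes. The source terms lead to $\iint\theta|\sigma|$. To estimate this integral we use that a one-dimensional heat kernel stays unimodal and cannot travel without spreading. These are continuous analogues of properties of pairwise averaging found by H\"aggstr\"om \cite{Hag}.

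The third difficulty is the upper bound of $\theta$, since the viscous heating is critical for the parabolic scaling. At a large maximum $M$ of $\theta$ we take the largest cylinder on which $\theta\ge M/2$. There $u$ is H\"older continuous, so only $O(\ln M)$ scales contribute to the heating. A De Giorgi iteration then shows that the cylinder can be doubled.

Theorem \ref{general} is proved in Section 2. The two lemmas on linear diffusion equations are proved in the appendix.

\medskip
\noindent\textit{Notations.} The positive constants $c,C$ have the dependence stated in Theorem \ref{main}. Further dependence is shown as in $C_\varepsilon$ or $C(T)$, unless it is declared at the start of a proof. We write $\|\cdot\|$ for the norm of $L^2(\T)$. Spatial integrals without a domain are taken over $\T$, and functions on $\T$ are extended periodically to $\R$. Finally, $B_r(y)=[y-r,y+r]$, $\av{\phi}{y,r}$ is the mean of $\phi$ over $B_r(y)$, and $\av{\phi}{y,0}=\phi(y)$.

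\section{The proof of Theorem \ref{general}}

We replace $(v,u,\theta,q)$ by $(v/v_*,(u-u_*)/v_*,\theta/v_*^2,q/v_*^2)$. This changes the coefficients, but preserves the form of \eqref{sys} and all the hypotheses. Thus we assume that $v_*=1$ and $u_*=0$.

\begin{lemma}[Local existence]\label{local}
There is $t_*>0$, with the same dependence as $C$, such that \eqref{sys}, \eqref{data} has a unique solution on $[0,t_*]$. It satisfies $\theta\le2\sup\theta_0$ and $\|(v,u,\theta)(t)\|_{H^2}\le C$.
\end{lemma}

This is the standard local theory of symmetric hyperbolic--parabolic systems \cite{Kawashima}, cf.\ \cite[Lemma 2.1]{ZZ}. The term $q_x$ is a smooth operator of order zero in $(v,\theta)$, see \eqref{qx} below. Global existence follows by continuation from the next lemma.

\begin{lemma}[A priori estimate]\label{apriori}
Assume {\rm(H1)}, {\rm(H2)} and $\alpha<\beta+2$. Every solution on $[0,T]$ satisfies $v,\theta\ge c$ and $\|(v,u,\theta,q)(t)\|_{H^2}\le C(T)$, where $C(T)$ is bounded for bounded $T$.
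\end{lemma}

From now on we assume (H1), (H2) and fix a solution on $[0,T]$. Lemma \ref{apriori} is proved in the first four subsections, and the last one deals with large times. We use two classical facts about a measurable coefficient $A(t,x)$ with $K^{-1}\le A\le K$. Their constants depend only on $K$.
\begin{itemize}
\item[(P1)] (De Giorgi--Nash, \cite[Chapter III]{LSU}.) If $w_t=(Aw_x+F)_x$ weakly in $[-1,0]\times[-1,1]$, then on $[-\frac14,0]\times[-\frac12,\frac12]$ both $|w|$ and $|w(t,x)-w(t',x')|/(|t-t'|+|x-x'|^2)^{\gamma}$ are at most $C(\|w\|_{L^2}+\|F\|_{L^\infty})$, for some $\gamma\in(0,\frac12)$.
\item[(P2)] (Aronson, \cite{Aronson}.) The fundamental solution of $\partial_t-\partial_xA\partial_x$ on $\R$, at time difference $s$ and distance $r$, lies between $cs^{-1/2}e^{-Cr^2/s}$ and $Cs^{-1/2}e^{-cr^2/s}$.
\end{itemize}

\subsection{Estimates on the entropy and the stress}
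Let $\psi(z)=z-1-\ln z$ and
\[
H(t)=\int\Big(\frac{u^2}2+R\theta_*\psi(v)+c_v\theta_*\psi\Big(\frac\theta{\theta_*}\Big)\Big)dx,\qquad
D(t)=\int\Big(\frac{\nu u_x^2}\theta+\frac{k\theta_x^2}{\theta^2}-\frac{q_x}\theta\Big)dx.
\]

\begin{lemma}\label{entropy}
We have $\int\phi(\theta)q_x\le0$ for every decreasing $\phi$, and $q_x\le0$ at every minimum point of $\theta(t,\cdot)$. Moreover,
\begin{gather}
\int v=1,\qquad \int u=0,\qquad \int\Big(c_v\theta+\frac{u^2}2\Big)=c_v\theta_*,\label{cons}\\
H'=-\theta_*D\le0,\qquad \int_0^TD\,dt\le C,\qquad \int\theta\ge c,\qquad \int\frac v{1+v}\ge c,\label{ent}\\
-q_x\le Cv(1+D)-bv\theta^4,\qquad q_x\le bv\theta^4,\qquad \|q_x\|_{L^1}\le C(1+D).\label{rad}
\end{gather}
\end{lemma}

\begin{proof}
The identities \eqref{cons} are the conservation laws. Let $w=b\theta^4-q_x/v$ and $X(x)=\int_0^xv$. Then $w_X=-aq$, so that $w-w_{XX}/a=b\theta^4$ on $\R/\mathbb Z$. The Green function of this equation,
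\[
G(z)=\frac{\sqrt a\,\cosh\big(\sqrt a(|z|-\frac12)\big)}{2\sinh(\sqrt a/2)},\qquad|z|\le\tfrac12,
\]
is even, has integral one, and lies between two positive constants. With a tilde denoting evaluation at $\tilde x$, we obtain $0\le w\le Cb\int v\theta^4$ and
\begin{equation}\label{qx}
q_x=v(b\theta^4-w)=bv\int G(X-\tilde X)(\theta^4-\tilde\theta^4)\tilde v\,d\tilde x .
\end{equation}
Consequently
\begin{equation}\label{sym}
-\int\phi(\theta)q_x\,dx=\frac b2\iint G(X-\tilde X)(\theta^4-\tilde\theta^4)\big(\phi(\tilde\theta)-\phi(\theta)\big)v\tilde v\,dxd\tilde x.
\end{equation}
The first two assertions follow. By \eqref{cons}, $H=-\theta_*\int(R\ln v+c_v\ln(\theta/\theta_*))$. Dividing the temperature equation by $\theta$ gives $H'=-\theta_*D$. As $H\le C$, there is $C_1$ such that the set $\{v\ge C_1^{-1},\ C_1^{-1}\le\theta\le C_1\}$ has measure at least $\frac12$. This proves \eqref{ent}. In \eqref{sym} take $\phi=1/\theta$, and restrict $\tilde x$ to this set and $x$ to $\{\theta\ge2C_1\}$. We find $b\int v\theta^4\le C(1+D)$, and \eqref{rad} follows.
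\end{proof}

For an interval $J\subset[0,T]$ with $|J|\le1$ we introduce
\[
S(J)=\int_J\!\int|\sigma|\,dxdt,\qquad Y(J)=1+\int_J\!\int|f|\,dxdt .
\]
Multiply the temperature equation by $(1+\theta)^{-\delta}$, and use $D$ on the set $\{\theta\le1\}$. By Lemma \ref{entropy},
\begin{equation}\label{aux}
\int_J\!\int\big(|q_x|+\theta^{-1-\delta}k\theta_x^2\big)\,dxdt\le C_\delta Y(J),\qquad 0<\delta\le1.
\end{equation}

\begin{lemma}\label{scales}
For $|J|\le1$, $y\in\R$ and $0\le r<\rho\le\frac12$,
\begin{align}
\int_J\av{|\sigma|}{y,r}\,dt&\le\int_J\av{|\sigma|}{y,\rho}\,dt+CY(J)\rho^{1/2},\label{submean}\\
\int_J\!\int\theta|\sigma|\,dxdt&\le CY(J)\Big(\frac{S(J)}\rho+Y(J)\rho^{1/2}\Big).\label{work}
\end{align}
\end{lemma}

\begin{proof}
Write $Y=Y(J)$. We first apply Lemma \ref{flux} to $c_v\theta$, with flux $h$ and source $f-q_x$. The function $m(r)=\int_J\av{|h|}{y,r}dt$ satisfies $m(\frac12)\le CY$ and $-m'(r)\le CY/r$. Hence
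\begin{equation}\label{hflux}
\int_J\int_{B_r(y)}|h|\,dxdt\le CYr(1+|\ln r|)\le CYr^{1/2},\qquad r\le\tfrac12.
\end{equation}
Next let $W=u-\int_0^xg(\theta)$. Then $\sigma=\nu W_x$ and $W_t=\sigma_x+F$ with $F=-\int_0^xg(\theta)_t$. Since
\[
c_vg(\theta)_t=(g'h)_x-g''k\theta_x^2+g'(f-q_x),
\]
(H1) gives, for $|x-x'|\le1$,
\begin{align*}
|F(x)-F(x')|&\le C\big(|h(x)|+|h(x')|\big)+C\int\big(\theta^{-1-\delta_0}k\theta_x^2+|f|+|q_x|\big),\\
|W(x)-W(x')|&\le|u(x)|+|u(x')|+C.
\end{align*}
By Lemma \ref{flux}, \eqref{aux}, \eqref{hflux} and $\|u\|\le C$,
\[
-8r^2\frac d{dr}\int_J\av{|\sigma|}{y,r}\,dt\le CYr^{3/2}.
\]
Integration in $r$ gives \eqref{submean}.

To prove \eqref{work}, let $r(t)>0$ be nondecreasing on $J$. Put $\rho_j=2^{-j}\rho$ and $J_j=\{t\in J:r(t)\le\rho_j\}$, and let $m_j(E)=\int_E\av{|\sigma|}{y,\rho_j}dt$. The sets $J_j$ are nested intervals. The mean $\av{|\sigma|}{y,r(t)}$ is at most $\|\sigma\|_{L^1}/\rho$ on $J\setminus J_0$, and at most $2\av{|\sigma|}{y,\rho_j}$ on $J_j\setminus J_{j+1}$. Summing by parts and using \eqref{submean} on each $J_j$, we get
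\[
\sum_{j=0}^n m_j(J_j\setminus J_{j+1})\le m_0(J_0)+\sum_{j=1}^n\big(m_j(J_j)-m_{j-1}(J_j)\big)\le\frac{S(J)}{2\rho}+CY\rho^{1/2}.
\]
Thus $\int_J\av{|\sigma|}{y,r(t)}dt\le C(S(J)/\rho+Y\rho^{1/2})$. Now apply Lemma \ref{pairing} with $w=c_v\theta$ and $\phi=|\sigma|$.
\end{proof}

We can now prove \eqref{key}. Let $\chi=v/(1+v)$, and let $U$ be the periodic primitive of $u$ with $\int\chi U=0$. Then $|U|\le C$, and $U_t=\sigma+P(t)$ for some function $P$. Differentiating the normalization gives
\begin{equation}\label{P}
P\int\chi=-\int\chi\sigma-\int\frac{u_xU}{(1+v)^2},\qquad\text{where}\quad\Big|\int\frac{u_xU}{(1+v)^2}\Big|\le CD^{1/2}\Big(\int\theta\Big)^{1/2}\le CD^{1/2}.
\end{equation}

\begin{lemma}\label{stress}
For $|J|\le1$, $x\in\T$, $\varepsilon>0$ and $0\le s\le t\le T$,
\begin{gather}
Y(J)+\int_J|\sigma(t',x)|\,dt'\le C,\label{stress1}\\
\int_s^t\sigma_+(t',x)\,dt'\le\varepsilon(t-s)+C_\varepsilon.\label{stress2}
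\end{gather}
\end{lemma}

\begin{proof}
\emph{Step 1: intervals with small $S(J)$.} The temperature equation gives $\int_J\int f\le C$. Also $f=\sigma^2/\nu+g\sigma\ge-C\theta|\sigma|$. If $S(J)\le\frac14$, then \eqref{work} with $\rho=S(J)^{2/3}$ yields
\[
Y(J)\le C+C\int_J\!\int\theta|\sigma|\le C_2+C_2S(J)^{1/3}Y(J)^2
\]
with $C_2\ge1$. Fix $s_0\in(0,\frac14]$ with $4C_2^2s_0^{1/3}<1$. The quantity $Y(J)$ is continuous in the right endpoint of $J$, and equals $1$ when $J$ is a point. Therefore $S(J)\le s_0$ implies $Y(J)\le2C_2$ and $\int_J\int\theta|\sigma|\le C$. A general $J$ is the union of at most $1+S(J)/s_0$ such intervals, so
\begin{equation}\label{linear}
Y(J)+\int_J\!\int\theta|\sigma|\le C(1+S(J)).
\end{equation}

\emph{Step 2: the bound on $S(J)$.} We have $\sigma_+=(\nu u_x-p)_+\le\nu^2u_x^2/(4p)=\mu\nu u_x^2/(4R\theta)$. Hence, for every $K\ge1$,
\begin{equation}\label{plus}
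\int\sigma_+\le C_KD+\frac1K\int\theta|\sigma|.
\end{equation}
Also $\int_{\{\theta\le K\}}\chi|\sigma|\le\int_{\{\theta\le K\}}(\mu|u_x|+R\theta)\le C_KD^{1/2}+C$. By \eqref{P} and \eqref{ent},
\[
|P|\le C_K(1+D)+\frac CK\int\theta|\sigma|.
\]
Integrating $\int|\sigma|=2\int\sigma_++P-\frac d{dt}\int U$ over $J$ and using \eqref{linear}, we find
\[
S(J)\le C_K+\frac CK(1+S(J)).
\]
For large $K$ this gives $S(J)\le C$. Now \eqref{stress1} follows from \eqref{linear} and from \eqref{submean} with $r=0$, $\rho=\frac12$.

\emph{Step 3: the positive part.} Since $u_t=\sigma_x$, we have $|\int_J(\sigma(t,x)-\sigma(t,x'))dt|\le C|x-x'|^{1/2}$. Write $2\sigma_+=|\sigma|+\sigma$, and use \eqref{submean}, \eqref{linear} and \eqref{plus}:
\[
\int_J\sigma_+(t,x)\,dt\le\int_J\av{\sigma_+}{x,\rho}\,dt+C\rho^{1/2}\le\frac{C_K}\rho\int_JD\,dt+\frac C{K\rho}+C\rho^{1/2}.
\]
Choose $\rho$ small and then $K$ large. Summing over consecutive intervals gives \eqref{stress2}.
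\end{proof}

\subsection{Estimates on the specific volume and the lower bound of the absolute temperature}
By the Cauchy--Schwarz inequality, $\int\lambda_1(\theta)^{1/2}|\theta_x|/\theta\le D^{1/2}$. The function $\theta(t,\cdot)$ attains its mean, which lies in $[c,\theta_*]$ and equals $\theta_*-\|u\|^2/(2c_v)$. Hence there is a constant $\varepsilon_0>0$ such that
\begin{equation}\label{good}
D(t)\le\varepsilon_0\quad\Longrightarrow\quad c\le\theta(t,\cdot)\le K_0:=2\theta_*,\qquad\|(u,\theta-\theta_*)(t)\|_{L^\infty}\le CD(t)^{1/2}.
\end{equation}
We call such times \emph{good}. By \eqref{ent}, there is a constant $T_0$ such that the good times have measure at least $1$ in every interval of length $T_0$. The use of such times is standard, cf.\ \cite{WangZhang}. Let $V(t)=\max_{[0,t]\times\T}v\ge1$.

\begin{lemma}\label{bounds}
We have $v\ge c$, $\theta\ge c$, and $V(t)\le C_\varepsilon e^{\varepsilon t}$ for every $\varepsilon>0$.
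\end{lemma}

\begin{proof}
By \eqref{short}, at every $x$,
\begin{equation}\label{vrep}
v(t)=v_0\exp\Big(\int_0^t\frac\sigma\mu\Big)+\int_0^t\exp\Big(\int_s^t\frac\sigma\mu\Big)g(\theta(s))\,ds .
\end{equation}
By \eqref{stress1} and $\mu\ge c$, the exponentials are bounded below when $t-s\le T_0$. Moreover, $g\ge c$ at good times. So the first term is bounded below for $t\le T_0$, and the second one for $t\ge T_0$.

It follows that $f=\nu u_x^2-pu_x\ge-p^2/(4\nu)\ge-C\theta^2$. The function $\underline\theta(t)=\min_x\theta(t,x)$ is absolutely continuous. For almost every $t$ we have $h_x\ge0$ and $q_x\le0$ at a minimum point. Thus $(1/\underline\theta)'\le C$. We integrate from $0$, or from a good time in $[t-T_0,t]$, and obtain $\theta\ge c$.

Finally, $\min_x\theta\le\theta_*$ and $k\ge c/V$, so that
\[
\|\theta\|_{L^\infty}\le C+C\Big(\int\frac{|\theta_x|}{\theta^{1/2}}\Big)^2\le C+CD\int\frac\theta k\le C(1+DV).
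\]
By \eqref{stress2} and \eqref{vrep}, $e^{-\varepsilon t}V(t)\le C_\varepsilon+C_\varepsilon\int_0^tD(s)e^{-\varepsilon s}V(s)\,ds$. Gronwall's inequality completes the proof.
\end{proof}

\subsection{Estimate on the upper bound of the absolute temperature}
We first estimate the heat potential of $f$ by the oscillation of $u$. In the next lemma the constants in the conclusion depend only on those in the hypotheses.

\begin{lemma}\label{potential}
Let $0<2\tau\le t_0\le T$ and $1\le\Lambda_0\le\Lambda$. Suppose that for $t_0-2\tau\le t<t_0$ we have $c\le\nu\le C\Lambda$, $p\le CM$ and
\[
0\le\Gamma(t,x)\le\frac C{\sqrt{\Lambda_0(t_0-t)}}\exp\Big(-\frac{c|x-x_0|^2}{\Lambda_0(t_0-t)}\Big).
\]
Let $\omega_{j,n}$ be the supremum of $|u(t,x)-u(t_0,x_0)|$ over $0\le t_0-t\le2^{1-j}\tau$, $|x-x_0|\le(|n|+2)(2^{-j}\Lambda\tau)^{1/2}$. Then
\[
\int_{t_0-\tau}^{t_0}\int_\R\Gamma|f|\,dxdt\le C\Big(\frac\Lambda{\Lambda_0}\Big)^{1/2}\Big(\tau M^2+\sum_{j\ge0}\sum_{n\in\mathbb Z}e^{-cn^2}\omega_{j,n}^2\Big).
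\]
\end{lemma}

\begin{proof}
Put $s=2^{-j}\tau$, $r=(\Lambda s)^{1/2}$ and $x_n=x_0+nr$. Let $\zeta$ be a standard cutoff which equals $1$ on $[t_0-s,t_0]\times B_r(x_n)$ and vanishes on the parabolic boundary of $[t_0-2s,t_0]\times B_{2r}(x_n)$. Test $u_t=(\nu u_x-p)_x$ with $(u-u(t_0,x_0))\zeta^2$. Since $|f|\le2\nu u_x^2+p^2/\nu$,
\[
\iint|f|\zeta^2\le C\iint\Big(\omega_{j,n}^2(|\zeta_t|+\nu\zeta_x^2)+\frac{p^2\zeta^2}\nu\Big)\le Cr(\omega_{j,n}^2+sM^2).
\]
On $[t_0-s,t_0-s/2]\times B_r(x_n)$ we have $\Gamma\le C(\Lambda_0s)^{-1/2}e^{-cn^2}$. Sum over $j$ and $n$.
\end{proof}

\begin{lemma}\label{upper}
If $\alpha<\beta+2$, then $\theta\le C(T)$ on $[0,T]\times\T$.
\end{lemma}

\begin{proof}
In this proof the constants may depend on an upper bound for $T$. By Lemma \ref{bounds}, $c\le v\le C$ and $\theta,\nu,k\ge c$. Let $M=\theta(t_0,x_0)$ be the maximum of $\theta$ on $[0,T]\times\T$. We show that large $M$ leads to a contradiction. By Lemma \ref{local} we may assume $t_0\ge t_*$. Fix $\delta\in(0,1)$ with
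\begin{equation}\label{delta}
\tfrac12(\alpha-\beta)_++4\delta\le1.
\end{equation}

\emph{Step 1: $|u|\le CM^\delta$.} We have $\|\theta\|_{L^\infty}^{2-\delta}\le C+C\int\theta^{-1-\delta}\theta_x^2\int\theta$. Hence $\int_0^T\int\theta^{3-\delta}\le C$ by \eqref{aux} and \eqref{stress1}. With $r=3+\delta$ it follows that $\|p\|_{L^r([0,T]\times\T)}\le CM^\delta$. For $l\ge\|u_0\|_{L^\infty}$ let $u_l=(u-l)_+$, and let $A(l)$ be the space-time measure of $\{u>l\}$. Testing the momentum equation with $u_l$ gives
\[
\sup_t\|u_l\|^2+\int_0^T\|\partial_xu_l\|^2dt\le C\iint_{\{u>l\}}p^2\le CM^{2\delta}A(l)^{1-2/r}.
\]
Since $\int u=0$, the function $u_l(t,\cdot)$ has a zero, and so
\begin{equation}\label{L6}
\iint u_l^6\le4\sup_t\|u_l\|^4\int_0^T\|\partial_xu_l\|^2dt.
\end{equation}
Thus $(l'-l)^6A(l')\le CM^{6\delta}A(l)^{3-6/r}$ for $l'>l$. As $3-6/r>1$, the usual iteration gives $u\le CM^\delta$. The same argument applies to $-u$.

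\emph{Step 2: the maximal hot cylinder.} Set
\[
Q(\tau)=[t_0-\tau,t_0]\times B_{(M^\beta\tau)^{1/2}}(x_0),\qquad
\tau_M=\begin{cases}M^{-3},&b>0,\\ M^{-2+\delta},&b=0.\end{cases}
\]
Let $\tau$ be the largest number in $(0,\tau_M]$ such that $\theta\ge M/2$ on $Q(\tau)$. For large $M$ we have $16\tau\le t_0$. The cylinder $[t_0-\tau M^{-\alpha},t_0]\times B_{\sqrt\tau}(x_0)$ lies in $Q(\tau)$. Rescaled to the unit cylinder, with variables $(s,y)$, the momentum equation on it reads
\[
u_s=(M^{-\alpha}\nu u_y-M^{-\alpha}\sqrt\tau\,p)_y,\qquad c\le M^{-\alpha}\nu\le C,\qquad M^{-\alpha}\sqrt\tau\,p\le CM^\delta .
\]
We use (P1) near $(t_0,x_0)$ and Step 1 elsewhere. For all $t\le t_0$ and $x\in\R$ this gives
\begin{equation}\label{holder}
|u(t,x)-u(t_0,x_0)|\le CM^\delta\min\Big\{1,\frac{M^\alpha(t_0-t)+|x-x_0|^2}\tau\Big\}^\gamma .
\end{equation}

\emph{Step 3: the heating is small.} Let $\hat\theta=\max\{\theta,M/4\}$. Let $\hat k=k$ where $\theta>M/4$, and $\hat k=M^\beta$ elsewhere. Then $cM^\beta\le\hat k\le CM^\beta$, and by \eqref{rad}, in the weak sense,
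\[
c_v\hat\theta_t-(\hat k\hat\theta_x)_x\le|f|+C(1+D)-cb\,\theta^4\mathbf 1_{\{\theta>M/4\}}.
\]
Let $\Gamma(t,x)$ be the fundamental solution of this operator from $(t,x)$ to $(t_0,x_0)$, so that $\int_\R\Gamma\,dx=1$. By (P2), Lemma \ref{potential} applies with $8\tau$ in place of $\tau$, $\Lambda_0=M^\beta$ and $\Lambda=M^{\max\{\alpha,\beta\}}$. By \eqref{holder}, $\omega_{j,n}\le CM^\delta\min\{1,(1+n^2)\Lambda2^{-j}\}^\gamma$. Therefore, by \eqref{delta},
\[
\int_{t_0-8\tau}^{t_0}\int_\R\Gamma|f|\le CM^{\frac12(\alpha-\beta)_++2\delta}\ln M\le CM^{1-\delta}.
\]
Since $\hat\theta(t_0,x_0)=M$, the comparison principle and Duhamel's formula give, for $t_0-8\tau\le t<t_0$,
\begin{equation}\label{duhamel}
\int_\R\Gamma(t,x)\big(M-\hat\theta(t,x)\big)dx+b\int_t^{t_0}\int_{\{\theta>M/4\}}\Gamma\theta^4\le CM^{1-\delta}.
\end{equation}
Both terms on the left are nonnegative.

\emph{Step 4: $\tau=\tau_M$.} Rescale $Q(8\tau)$ to $[-1,0]\times[-1,1]$ and let $Z=\theta/M\in(0,1]$. We have $f-q_x\ge-C(M^2+bM^4)$ and $\tau(M+bM^3)\le C$. Hence
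\[
Z_s-(\tilde kZ_y)_y\ge-C,\qquad0<\tilde k\le C,\qquad\tilde k\ge c\ \text{ on }\{Z\ge\tfrac14\}.
\]
Put $l_j=\frac12+2^{-j-2}$, $r_j=\frac12+2^{-j-1}$, $Q_j=[-r_j^2,0]\times[-r_j,r_j]$ and $A_j=|\{Z<l_j\}\cap Q_j|$. For $\eta>0$, (P2) gives $\Gamma\ge c_\eta(M^\beta\tau)^{-1/2}$ on $Q(8\tau)\cap\{t\le t_0-\eta\tau\}$. So \eqref{duhamel} implies $A_0\le\eta+C_\eta M^{-\delta}$. Thus $A_0$ is as small as we wish if $M$ is large.

Let $\zeta_j$ be a standard cutoff between $Q_{j+1}$ and $Q_j$, and test the inequality for $Z$ with $(l_j-Z)_+\zeta_j^2$. The cutoff terms require only the upper bound of $\tilde k$. We keep the dissipation only where $Z\ge\frac14$. Then $\phi_j=\zeta_j(l_j-\max\{Z,\frac14\})_+$ satisfies
\[
\sup_s\int\phi_j^2\,dy+\iint|\partial_y\phi_j|^2\le C4^jA_j .
\]
On $\{Z<l_{j+1}\}\cap Q_{j+1}$ we have $\phi_j\ge2^{-j-3}$. Inequality \eqref{L6}, applied to $\phi_j$, gives $A_{j+1}\le C2^{12j}A_j^3$. Hence $A_j\to0$ for large $M$, which means that $\theta\ge M/2$ on $Q(2\tau)$. By maximality, $\tau=\tau_M$.

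\emph{Step 5.} If $b=0$, then $\theta(t_0,\cdot)\ge M/2$ on an interval of length $2M^{-1+\delta/2}$. This contradicts $\int\theta\le\theta_*$ for large $M$. If $b>0$, then $\iint_{Q(\tau)}\Gamma\theta^4\ge c\tau M^4=cM$ by (P2). This contradicts \eqref{duhamel} for large $M$.
\end{proof}

\subsection{Estimates on the derivatives}
We use the following energy, whose evolution does not involve $v_x$:
\[
E(t)=\int\Big(\frac{\sigma^2}\nu+\frac{h^2}k\Big)dx.
\]

\begin{lemma}\label{H1}
On any time interval on which $\theta\le K$, we have $\|(\sigma,h)\|^2\le C_KE$ and
\begin{equation}\label{E}
E'+c_K\|(\sigma_x,h_x,\theta_t)\|^2\le C_KV^4\int(1+\sigma^4+h^4)\,dx.
\end{equation}
\end{lemma}

\begin{proof}
The first claim holds because $\nu,k\le C_K$. Multiply the identities $(\sigma/\nu)_t=\sigma_{xx}-g'\theta_t$ and $(h/k)_t=\theta_{xt}$ by $\sigma$ and $h$ respectively, and use $h_x=c_v\theta_t-f+q_x$. This gives
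\[
\frac{E'}2+\|\sigma_x\|^2+c_v\|\theta_t\|^2=\int(f-q_x-g'\sigma)\theta_t-\frac12\int\Big(\sigma^2\Big(\frac1\nu\Big)_t+h^2\Big(\frac1k\Big)_t\Big).
\]
By Lemma \ref{bounds}, (H2) and \eqref{qx},
\[
|u_x|\le C_KV(1+|\sigma|),\quad|f|+|q_x|\le C_KV(1+\sigma^2),\quad\Big|\Big(\frac1\nu\Big)_t\Big|+\Big|\Big(\frac1k\Big)_t\Big|\le C_KV^2(|u_x|+|\theta_t|).
\]
Young's inequality and the formula for $h_x$ yield \eqref{E}.
\end{proof}

\begin{lemma}\label{H2}
If $\theta\le K$ on $[0,T]\times\T$, then $\|(v,u,\theta,q)(t)\|_{H^2}\le C_K$ on $[0,T]$, with $C_K$ independent of $T$.
\end{lemma}

\begin{proof}
In this proof the constants may depend on $K$, and $J\subset[0,T]$ is any interval with $|J|\le1$.

\emph{Step 1: damping.} By Jensen's inequality, $\int\chi p=R\int\theta/(1+v)\ge c$. Also $|\int\chi\nu u_x|\le CD^{1/2}$. So \eqref{P} gives $P\ge c-CD$, and hence $\int_s^t\sigma\le C-c(t-s)$ at every $x$. As $c\le\mu\le C$, we have $\sigma/\mu\le c\sigma+C\sigma_+$. By \eqref{stress2} with small $\varepsilon$,
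\begin{equation}\label{damp}
\int_s^t\frac\sigma\mu\,dt'\le C-c(t-s).
\end{equation}
Now \eqref{vrep} gives $V\le C$. Consequently $c\le\nu,k\le C$, and $p,q_x,q$ are bounded; for $q$ we use $\int vq=0$.

\emph{Step 2: $u(t,\cdot)$ and $\theta(t,\cdot)$ are H\"older continuous, uniformly in $t$.} For $t\le t_*$ this follows from Lemma \ref{local}. By (P1) and $\|u\|\le C$, $u$ is uniformly H\"older continuous in $(t,x)$ for $t\ge t_*/2$. Let $t_0\ge t_*$ and $\tau\le t_*/4$. Let $\vartheta$ solve $c_v\vartheta_t=(k\vartheta_x)_x$ with $\vartheta=\theta$ at time $t_0-\tau$. Duhamel's formula, (P2) and Lemma \ref{potential} with $\Lambda_0=\Lambda=M=1$ give $|\theta-\vartheta|\le C\tau^\gamma$ at time $t_0$. By (P1), $|\vartheta(t_0,x)-\vartheta(t_0,x')|\le C(|x-x'|^2/\tau)^\gamma$. Take $\tau=|x-x'|$.

\emph{Step 3: first derivatives.} By Step 2, for each $\varepsilon>0$ there is a mollification $\theta^\varepsilon$ with $|\theta-\theta^\varepsilon|\le\varepsilon$ and $|\theta^\varepsilon_x|\le C_\varepsilon$. Then
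\[
c\int h^4\le\int h^3\theta_x=\int h^3\theta^\varepsilon_x-3\int h^2h_x(\theta-\theta^\varepsilon),
\]
so that $\int h^4\le C\varepsilon^2\|h_x\|^2+C_\varepsilon$. In the same way, $c\sigma^4\le\sigma^3(u_x-g)$ gives $\int\sigma^4\le C\varepsilon^2\|\sigma_x\|^2+C_\varepsilon$. Since $E\le C\int(1+\sigma^4+h^4)$, \eqref{E} becomes $E'+E+c\|(\sigma_x,h_x,\theta_t)\|^2\le C$. With $N=1+\|(\sigma,h)\|_{L^\infty}^2$ and $E_1=\|u_t\|^2+c_v\|\theta_t\|^2$, we conclude that
\[
E\le C,\qquad\int_J(N+E_1)\,dt\le C.
\]

\emph{Step 4: second derivatives.} We have $|\sigma_t-\nu u_{xt}|+|h_t-k\theta_{xt}|\le CN^{1/2}(|u_x|+|\theta_t|)$ and $f_t=\sigma_tu_x+\sigma u_{xt}$. Differentiating the radiation equation in $t$ and testing with $q_t$ gives $\|q_t\|_{H^1}\le C\|(u_x,\theta_t)\|$. Now test $u_{tt}=\sigma_{xt}$ with $u_t$, and $c_v\theta_{tt}=h_{xt}+f_t-q_{xt}$ with $\theta_t$. We obtain
\[
E_1'+c\|(u_{xt},\theta_{xt})\|^2\le CN(1+E_1).
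\]
The uniform Gronwall lemma gives $E_1+\int_J\|u_{xt}\|^2dt\le C$. Hence $\sigma$ and $h$ are bounded in $H^1$, and so are $\sigma/\mu$ and $g$. The equation
\[
v_{xt}=\frac\sigma\mu v_x+\Big(\frac\sigma\mu\Big)_xv+g_x
\]
and \eqref{damp} give $\|v_x\|\le C$. Then $u_x=\sigma/\nu+g$ and $\theta_x=h/k$ are bounded in $H^1$. As $\sigma_{xx}=u_{xt}$, both $\sigma/\mu$ and $g$ are bounded in $L^2(J;H^2)$. Differentiating once more and using \eqref{damp} again, we get $\|v_{xx}\|\le C$. The bound on $q$ follows from its equation.
\end{proof}

Lemmas \ref{bounds}, \ref{upper} and \ref{H2} prove Lemma \ref{apriori}. Hence the solution is global.

\subsection{Time-independent estimates and large-time behavior}
We now assume \eqref{extra} as well. So far the upper bounds of $v$ and $\theta$ depend on time. The next lemma does not use them.

\begin{lemma}\label{expH}
We have $H(t)\le Ce^{-ct}$.
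\end{lemma}

\begin{proof}
Let $d=1$ if the first alternative in \eqref{extra} holds, and $d=2$ otherwise. Fix $\delta\in(0,1)$ with $\alpha+2\delta<\beta+d$. If $d=1$, we use $k\ge c\theta^\beta/v$ and $\int v=1$. If $d=2$, we use $k\ge c\theta^\beta$ and $\int\theta\le C$. In both cases the Cauchy--Schwarz inequality gives
\begin{equation}\label{sup}
\|\theta\|_{L^\infty}^{\beta+d-\delta}\le C+C\int\theta^{-1-\delta}k\theta_x^2.
\end{equation}
In particular, $\int_t^{t+1}\|\theta\|_{L^\infty}^{1-\delta}ds\le C$ by \eqref{aux} and \eqref{stress1}.

\emph{Step 1: a stronger dissipation.} Put
\[
H_\delta=\int\Big(\frac{c_v(\theta_*^{1-\delta}-\theta^{1-\delta})}{1-\delta}-R\theta_*^{1-\delta}\ln v\Big),\qquad
D_\delta=\int\big(\theta^{-\delta}\nu u_x^2+\theta^{-1-\delta}k\theta_x^2\big).
\]
By \eqref{cons} and Taylor's formula, $0\le H_\delta\le CH$. Multiply the temperature equation by $\theta^{-\delta}$. The radiation term has a favorable sign by Lemma \ref{entropy}, so
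\[
H_\delta'+\delta D_\delta\le R\int(\theta^{1-\delta}-\theta_*^{1-\delta})\frac{u_x}v\le\frac\delta2D_\delta+C\big(1+\|\theta\|_{L^\infty}^{1-\delta}\big)H .
\]
As $H$ is nonincreasing, summation over unit intervals gives
\begin{equation}\label{Ddelta}
\int_t^{t'}D_\delta\,ds\le CH(t)+C\int_t^{t'}H\,ds,\qquad t<t'.
\end{equation}

\emph{Step 2: dissipation of $v$.} Let $I=\int(1-v)U$ and $L=\int(1-v)^2/v=\int(1-v)/v$. Since $v\ge c$, $L$ is comparable to $\int\psi(v)$. Hence $|I|\le L^{1/2}\|u\|\le CH$. Moreover,
\[
I'=\|u\|^2+\int(1-v)\sigma=\|u\|^2-R\theta_*L+\int\frac{1-v}v\big(\mu u_x-R(\theta-\theta_*)\big).
\]
At a good time, \eqref{good} shows that the last integral is at most $C(LD)^{1/2}$ and that $H\le C(L+D)$. Thus $I'+cH\le CD$. At any other time we have $1\le D/\varepsilon_0$, and so $I'+cH\le CD+C\int\mu|u_x|$. By \eqref{sup} and $\alpha+\delta<\beta+d-\delta$,
\[
\int\mu|u_x|\le D_\delta^{1/2}\Big(\int v\mu\theta^\delta\Big)^{1/2}\le CD_\delta^{1/2}\|\theta\|_{L^\infty}^{(\alpha+\delta)/2}\le\varepsilon D_\delta+C_\varepsilon.
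\]
Therefore $I'+cH\le\varepsilon D_\delta+C_\varepsilon D$ at all times, for every $\varepsilon>0$.

Integrate this over $[t,t']$, use \eqref{Ddelta} and $H'=-\theta_*D$, and take $\varepsilon$ small. Letting $t'\to\infty$, we obtain $\int_t^\infty H\le CH(t)$. Hence $\int_t^\infty H$ decays exponentially, and so does $H(t+1)\le\int_t^\infty H$.
\end{proof}

\begin{lemma}\label{late}
There is a constant $T_1$ such that $\theta(t,x)\le2K_0$ for $t\ge T_1$.
\end{lemma}

\begin{proof}
Fix $t\ge1$ and put $V=V(t)$ and $s=c_1V^{-8}$, where $c_1\in(0,1)$ is a small constant. Suppose that $[t-s,t]$ contains a good time $t_1$. Then $\theta(t_1)\le K_0$ and $E(t_1)\le C$. As long as $\theta\le2K_0$ on $[t_1,t']$, with $t'\le t$, we may use \eqref{E}. Together with $\int\phi^4\le C\|\phi\|^3\|\phi\|_{H^1}$ it gives
\[
E'+c\|\theta_t\|^2\le CV^8(1+E)^3.
\]
For small $c_1$ it follows that $E(t')+\int_{t_1}^{t'}\|\theta_t\|^2\le C$. Hence $\|\theta(t')-\theta(t_1)\|\le Cs^{1/2}$ and $\|\theta_x\|\le CV$ on $[t_1,t']$, so that
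\[
\|\theta(t')-\theta(t_1)\|_{L^\infty}^2\le Cs^{1/2}V\le Cc_1^{1/2}\le K_0^2/4 .
\]
By continuity, $\theta(t)\le2K_0$.

If $[t-s,t]$ contains no good time, then $\varepsilon_0s\le\int_{t-1}^tD\le Ce^{-ct}$ by Lemma \ref{expH}. But $s\ge c_\varepsilon e^{-8\varepsilon t}$ for every $\varepsilon>0$ by Lemma \ref{bounds}. So this case is impossible for large $t$.
\end{proof}

By Lemmas \ref{upper} and \ref{late}, $\theta\le C$ for all times. Lemmas \ref{bounds} and \ref{H2} now give \eqref{unif}. Consequently $\|(v-1,u,\theta-\theta_*)\|^2\le CH$. Testing the radiation equation with $q$ gives $\|q\|_{H^1}\le C\|\theta-\theta_*\|$. Lemma \ref{expH} and interpolation with \eqref{unif} yield \eqref{decay}. This proves Theorem \ref{general}.\qed

\section{Appendix}

Let $J=[t_1,t_2]$, and consider on $J\times\R$ the equation
\begin{equation}\label{lin}
w_t=j_x+F,\qquad j=Aw_x.
\end{equation}
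We assume that $A>0$, that $A,w,w_x$ are continuous, and that $w_t,j_x,F$ are square integrable on bounded sets. The constants below do not depend on $A$.

\begin{lemma}\label{flux}
Let $m(r)=\int_J\av{|j|}{y,r}\,dt$. For $r>0$,
\[
-8r^2m'(r)\le\iint_{B_r(y)^2}\Big(|w(t_1,x)-w(t_1,x')|+\int_J|F(t,x)-F(t,x')|\,dt\Big)dxdx'.
\]
If $A,w,F$ are $1$-periodic in $x$, then also $2\int_J\|j\|_{L^1}dt\le\|w(t_1)\|_{L^1}+\int_J\|F\|_{L^1}dt$.
\end{lemma}

\begin{proof}
Let $B=B_r(y)$ and $\Phi(t)=\iint_{B^2}|w(x)-w(x')|\,dxdx'$. For almost every $t$,
\[
\Phi'\le2\int_Bj_x(x)\int_B\operatorname{sgn}(w(x)-w(x'))\,dx'dx+\iint_{B^2}|F(x)-F(x')|.
\]
Replace $\operatorname{sgn}z$ by $s_\varepsilon(z)=\tanh(z/\varepsilon)$ and integrate by parts in $x$. The first term is then at most
\[
4r\big(|j(y-r)|+|j(y+r)|\big)-2\int_Bj(x)w_x(x)\int_Bs_\varepsilon'(w(x)-w(x'))\,dx'dx .
\]
The integrand is nonnegative, since $jw_x=|j||w_x|$. If $x$ is an interior point with $w_x(x)\ne0$, the substitution $x'=x+\varepsilon z$ and Fatou's lemma give
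\[
\liminf_{\varepsilon\to0}\int_Bs_\varepsilon'(w(x)-w(x'))\,dx'\ge\frac2{|w_x(x)|}.
\]
Where $w_x=0$ we have $j=0$. Applying Fatou's lemma again, now in $x$, we obtain
\[
\Phi'\le4r\big(|j(y-r)|+|j(y+r)|\big)-4\int_B|j|+\iint_{B^2}|F(x)-F(x')|.
\]
The first two terms add up to $8r^2\partial_r\av{|j|}{y,r}$. Integration over $J$ proves the first claim. In the periodic case take $r=\frac12$. The boundary terms then cancel, which gives the second claim.
\end{proof}

The second lemma uses Sturm's theorem in the following form \cite{Angenent}. Consider a nonzero bounded solution of a linear homogeneous uniformly parabolic equation on $\R$, whose coefficients are smooth with bounded derivatives. Its number of zeros does not increase in time and, when finite, drops strictly whenever a multiple zero occurs.

\begin{lemma}\label{pairing}
Let $A,w,F$ be $1$-periodic in $x$, and let $\phi\ge0$ be continuous on $J\times\T$. Suppose that
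\[
\int_J\av{\phi}{y,r(t)}\,dt\le\mathcal N
\]
for every $y\in\R$ and every nondecreasing $r:J\to(0,\infty)$. Then
\[
\int_J\!\int|w|\phi\,dxdt\le16\,\mathcal N\Big(\|w(t_1)\|_{L^1}+\int_J\|F\|_{L^1}\,dt\Big).
\]
\end{lemma}

\begin{proof}
Approximate $A$ uniformly by smooth positive periodic functions, and convolve $w(t_1)$ and $F$ in $x$ with a narrow Gaussian. By the energy estimate, the corresponding solutions converge to $w$ in $C(J;L^2(\T))$. So we may take $A$ smooth. Let $\Gamma$ solve $\Gamma_t=(A\Gamma_x)_x$ on $[s,t_2]\times\R$, where $\Gamma(s,\cdot)$ is a Gaussian of mass one centered at $y$. By Duhamel's formula and periodicity, it suffices to show, for all $s\in J$ and $y\in\R$, that
\begin{equation}\label{goal}
\int_s^{t_2}\int_\R\Gamma\phi\,dxdt\le16\,\mathcal N .
\end{equation}

The derivative $z=\Gamma_x$ solves $z_t=(Az)_{xx}$ and initially has exactly one zero. It has a zero at all times, because $\Gamma$ is positive and decays at infinity. By Sturm's theorem this zero $x_1(t)$ is unique and simple. Hence $x_1$ is smooth, and $\Gamma(t,\cdot)$ increases to the left of $x_1(t)$ and decreases to the right.

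Let $\ell(t)=1/\Gamma(t,x_1(t))$, which is nondecreasing by the maximum principle. The mass $\mathcal M(t)=\int_{-\infty}^{x_1(t)}\Gamma\,dx\in[0,1]$ satisfies $\mathcal M'=x_1'/\ell$. Thus
\[
|x_1(t)-y|=\Big|\ell(t)\mathcal M(t)-\ell(s)\mathcal M(s)-\int_s^t\mathcal M\,d\ell\Big|\le\ell(t).
\]
Let $\Gamma^*(t,\cdot)$ be the decreasing rearrangement of $\Gamma(t,\cdot)$ on $(0,\infty)$, and let $\rho=|x-y|$. If $\rho\le2\ell$, we use $\Gamma\le1/\ell$. If $\rho>2\ell$, the interval between $x_1$ and $x$ has length at least $\rho/2$, and $\Gamma(t,\cdot)\ge\Gamma(t,x)$ on it. Since $8/\ln2<12$,
\[
\Gamma(t,x)\le\Gamma^*(t,\rho/2)\le12\int_{\rho/4}^\infty\frac{\Gamma^*(t,\xi)}{8\xi}\,d\xi .
\]
For $\eta\in(0,1)$ define $\xi(t,\eta)$ by $\int_0^{\xi(t,\eta)}\Gamma^*(t,\cdot)=\eta$. The two pointwise bounds give
\begin{equation}\label{mix}
\int_\R\Gamma\phi\,dx\le4\av{\phi}{y,2\ell(t)}+12\int_0^\infty\Gamma^*(t,\xi)\av{\phi}{y,4\xi}\,d\xi
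=4\av{\phi}{y,2\ell(t)}+12\int_0^1\av{\phi}{y,4\xi(t,\eta)}\,d\eta .
\end{equation}
For each $l\ge0$, the integral $\int_\R(\Gamma-l)_+dx$ is nonincreasing in $t$. Hence so is
\[
\int_0^\xi\Gamma^*(t,\cdot)=\min_{l\ge0}\Big(l\xi+\int_\R(\Gamma-l)_+\,dx\Big).
\]
Therefore $\xi(t,\eta)$ is nondecreasing in $t$, as is $\ell(t)$. We extend both to $[t_1,s]$ by their values at $s$. Integrating \eqref{mix} in time and using the hypothesis on $\phi$, we obtain \eqref{goal}.
\end{proof}

\end{document}
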